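\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{d\log}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Terminal, Log Terminal, and Log Canonical Nested Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryan and Taylor proved that the nested Hilbert scheme $S^{[n,n+1,n+2]}$ of a smooth complex projective surface is an irreducible local complete intersection with klt singularities. We determine all nested Hilbert schemes of points on $S$ which are terminal, klt, or log canonical. The lengths must be consecutive, and $S^{[n,n+1,\dots,n+k]}$ is terminal exactly for $k\le5$, klt exactly for $k\le 6$, and log canonical exactly when $k\le 6$ or $(n,k)\in\{(1,7),(2,7)\}$. We also compute its Picard group for $k\le16$, with no assumption on $h^1(S,\OO_S)$.
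\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth connected projective surface $S$ over $\CC$. Given integers $1\le n_1<\dots<n_r$, the points of the \emph{nested Hilbert scheme} $S^{[n_1,\dots,n_r]}$ are the chains $\xi_{n_1}\subset\dots\subset\xi_{n_r}$ of subschemes of $S$ of the indicated lengths. For consecutive lengths we write
\[
H_{n,k}:=S^{[n,n+1,\dots,n+k]}\qquad(n\ge1,\ k\ge0).
\]
The main theorem of Ryan and Taylor \cite{RT} states that $H_{n,2}$ is an irreducible local complete intersection with klt singularities, and gives its Picard group when $h^1(S,\OO_S)=0$. We find the exact range, among all nested Hilbert schemes, in which the statement on singularities holds, and we do the same for terminal and log canonical singularities. As usual, these three notions include being normal and $\QQ$-Gorenstein.

\begin{thm}\label{thm:main}
If $S^{[n_1,\dots,n_r]}$ is log canonical, then the $n_i$ are consecutive. For all $n\ge1$ and $k\ge0$, the following hold.
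\begin{enumerate}
\item $H_{n,k}$ is terminal if and only if $k\le5$.
\item $H_{n,k}$ is klt if and only if $k\le 6$.
\item $H_{n,k}$ is log canonical if and only if $k\le6$, or $k=7$ and $n\le2$.
\end{enumerate}
\end{thm}

The other assertions of the theorem of Ryan and Taylor hold in all of these cases, and in a larger range.

\begin{thm}\label{thm:picintro}
Let $k\le16$.
\begin{enumerate}
\item (Corollary \ref{cor:lci}) $H_{n,k}$ is an integral local complete intersection of dimension $2(n+k)$.
\item (Theorem \ref{thm:pic}) $\pic(H_{n,k})\cong\pic(S^{[n]}\times S^k)\oplus\ZZ^k$. In particular, this group is $\pic(S)^{k+1}\oplus\ZZ^{k+1}$ if $h^1(S,\OO_S)=0$ and $n\ge2$.
\end{enumerate}
\end{thm}

Part (1) follows quickly from a theorem of Goddard and Goodwin \cite{GG}. For arbitrary lengths, Theorem \ref{thm:main} has the following consequence. Both bounds are sharp, although we do not classify the tuples with rational singularities that lie between them.

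\begin{cor}\label{cor:rat}
If $n_r-n_1\le6$, then the normalization of $S^{[n_1,\dots,n_r]}_{\mathrm{red}}$ has rational singularities. If $r\ge8$, then neither $S^{[n_1,\dots,n_r]}$ nor this normalization has rational singularities.
\end{cor}

To treat all $n$ at once, we use as a local model the scheme $C_k$ of pairs of commuting upper triangular $k\times k$ matrices.

\begin{thm}\label{thm:comm}
The scheme $C_k$ is terminal if and only if $k\le5$. It is klt for $k\le6$, and it is not log canonical for $k\ge7$.
\end{thm}

We do not construct a resolution. Since $C_k$ is a cone, inversion of adjunction shows that its discrepancies are controlled by a single iterated residue of its canonical form. For $k=5$ and $k=6$ we find such a residue on the space of six points on a conic, respectively seven points on a cubic. The log canonicity of $H_{2,7}$ comes from ten points on a cubic. Its failure for $H_{3,7}$ is detected by a valuation with the weights of the curve singularity $y^3=x^4$.

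We now recall earlier work. The schemes $H_{n,0}$ and $H_{n,1}$ are smooth and irreducible, and they are the only smooth nested Hilbert schemes \cite{Fog68,Che}. Besides \cite{RT}, the scheme $H_{n,2}$ is studied by Addington \cite{Add} and Negu\c{t} \cite{Neg}. Song showed that $S^{[1,n]}$ has rational singularities and is not $\QQ$-Gorenstein for $n\ge3$ \cite{Son}. Ramkumar and Sammartano proved that $S^{[2,n]}$ has rational singularities \cite{RS}, and Choi proved that $S^{[1,2,3,4]}$ is canonical \cite{Cho}. Further irreducible families are given in \cite{GRS}, and the link with commuting triangular matrices is used in \cite{BE,Neg}.

The closest work on discrepancies is by Scala \cite{Sca}. He showed that the isospectral Hilbert scheme of $m$ points is canonical for $m\le5$, log canonical for $m\le7$, and not log canonical for $m\ge9$. For $n=1$, our Proposition \ref{prop:discrepancy} reduces to the pair he studies, and the klt and log canonical thresholds in Theorem \ref{thm:main} agree with those he conjectured. Our negative results for $n=1$ use his valuation.

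Section \ref{sec:background} collects preliminary facts, and Section \ref{sec:model} sets up the local model. In Section \ref{sec:forms} we study differential forms attached to points on conics and cubics. We apply them to $C_k$ in Section \ref{sec:comm}, and finish the classification in Section \ref{sec:class}. Section \ref{sec:further} treats Corollary \ref{cor:rat} and the Picard group.

\section{Background}\label{sec:background}

\subsection{Nested Hilbert Schemes of Points}\label{ss:nested}
Call two germs \emph{smoothly equivalent} if they become analytically isomorphic after each is multiplied by a smooth germ. All the local properties we consider are invariant under this relation. The germ of a nested Hilbert scheme at a chain is the product of the germs attached to the points of its support, and these do not depend on $S$. So for local questions we take $S=\Af^2$. Adding distant reduced points to a chain gives the following lemma, in which repeated lengths are to be deleted.

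\begin{lemma}\label{lem:add}
Let $1\le m_1\le\dots\le m_r$ satisfy $m_1\le n_1$ and $m_{i+1}-m_i\le n_{i+1}-n_i$. Then every germ of $S^{[m_1,\dots,m_r]}$ is smoothly equivalent to a germ of $S^{[n_1,\dots,n_r]}$.
\end{lemma}

Let $\II$ be the ideal sheaf on $H_{n,j}\times S$ of the universal subscheme of length $n+j$. It has a locally free resolution
\begin{equation}\label{eq:res}
0\to\mathcal E\to\mathcal F\to\II\to0,\qquad \operatorname{rank}\mathcal F=\operatorname{rank}\mathcal E+1,
\end{equation}
pulled back from $S^{[n+j]}\times S$. The residual point identifies $H_{n,j+1}$ with $\PP(\II)$, which is the zero scheme in $\PP(\mathcal F)$ of a section of $\mathcal E^\vee(1)$; see \cite{ES} and \cite[\S2.2]{RT}. The fiber of $\OO(1)$ at a chain is $I_{\xi_{n+j}}/I_{\xi_{n+j+1}}$.

\subsection{Singularities and Logarithmic Forms}
By a \emph{form} we mean a nonzero rational differential form of top degree on a variety. We ignore nonzero constant factors in equalities of forms. For a divisorial valuation $v=\ord_E$ of the function field, put $A_\omega(v)=1+\ord_E\omega$. If $V$ is a normal model on which $v$ has a center, this is the log discrepancy of $E$ for the pair $(V,-\dv\omega)$. When $\omega$ generates $\omega_V$ at the center, we write it as $A_V(E)$. Thus a normal Gorenstein variety is log canonical if $A_V(E)\ge0$ for all $E$, klt if $A_V(E)\ge1$ for all $E$, and terminal if $A_V(E)\ge2$ for all exceptional $E$. Such a variety is klt if and only if it has rational singularities \cite[Corollary 5.24]{KM}.

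We call $\omega$ \emph{logarithmic} if $A_\omega(v)\ge0$ for every divisorial valuation $v$. Equivalently, $\omega$ has at most simple poles on a smooth projective model where its divisor has simple normal crossings. Hence residues of logarithmic forms are logarithmic, and $\omega$ is logarithmic if and only if $\omega\wedge\dlog t$ is, for a new variable $t$. If a divisorial valuation $v'$ of a finite extension restricts to $ev$, then
\begin{equation}\label{eq:hurwitz}
A_\omega(v')=eA_\omega(v).
\end{equation}
So being logarithmic can be tested on any generically finite cover.

The next lemma is a characteristic zero analogue of the criterion of residual normal crossings for Frobenius splitting \cite{LMP}. An \emph{iterated residue} of a form on a normal variety is obtained by repeatedly passing to the normalization of a prime divisor along which the form has a simple pole, and taking the residue there.

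\begin{lemma}\label{lem:cone}
Let $V$ be a normal affine variety whose coordinate ring is nonnegatively graded, with degree zero part $\CC$. Let $\omega$ be a homogeneous form such that $D=-\dv\omega$ is effective. If some iterated residue of $\omega$ is logarithmic, then $(V,D)$ is log canonical. If moreover $V=\Af^N$ with the standard grading and $\omega=dz_1\cdots dz_N/G$ with $\deg G=N$, then $\omega$ is logarithmic.
\end{lemma}

\begin{proof}
We induct on the number of residues, the case of no residues being clear. Let $W$ be the first prime divisor and $\omega'$ the residue on its normalization $W^\nu$. The divisor $W$ is $\CC^*$-stable, so $W^\nu$ is graded in the same way as $V$, and $\omega'$ is homogeneous. The divisor $D'=-\dv\omega'$ is the different of $D-W$, which is effective \cite[\S4.1]{Kol}. By induction $(W^\nu,D')$ is log canonical. By inversion of adjunction \cite{Kaw}, this is equivalent to $(V,D)$ being log canonical near $W$. The locus where $(V,D)$ is not log canonical is therefore closed, $\CC^*$-stable, and misses the vertex. So it is empty.

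In the last case, $\omega=\dlog z_1\wedge\bar\omega$ for a form $\bar\omega$ on $\PP^{N-1}$ with divisor $-\{G=0\}$. The pair $(\PP^{N-1},\{G=0\})$ is log canonical because its pullback to $\Af^N\setminus0$ is. Hence $\bar\omega$ and $\omega$ are logarithmic.
\end{proof}

\section{The Local Model}\label{sec:model}

Let $\mathfrak b$ be the space of upper triangular $k\times k$ matrices and $U$ the upper unitriangular group. The scheme $C_k\subset\mathfrak b\times\mathfrak b$ is cut out by the $\binom k2$ entries $f_{ij}$, $i<j$, of $[X,Y]$. We write $p_i=(x_i,y_i)=(X_{ii},Y_{ii})\in\Af^2$ and $dp=\prod dx_i\,dy_i$.

\begin{prop}\label{prop:smooth}
Every germ of $H_{n,k}$ is smoothly equivalent to a germ of $C_k$, in such a way that the $k$ residual points correspond to the $p_i$.
\end{prop}

\begin{proof}
Let $S=\Af^2$. Let $\widetilde H\to H_{n,k}$ be the bundle of bases of $I_{\xi_n}/I_{\xi_{n+k}}$ adapted to the flag of submodules given by the chain. Multiplication by $x$ and $y$ defines a morphism $\widetilde H\to C_k$, which we show is smooth. A point of $C_k$ is a $\CC[x,y]$-module $Q$ with an adapted basis, and a point of $\widetilde H$ over it is an ideal $I$ of colength $n$ with a surjection $I\to Q$.

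Let $\Lambda'\to\Lambda$ be a surjection of Artin local $\CC$-algebras. Suppose that $I\to Q$ is given over $\Lambda$, together with a lift $Q'$ of $Q$. We use the Hilbert--Burch theorem for deformations \cite[\S8]{Har}: the ideal $I$ is presented by an $(a+1)\times a$ matrix $M$ over $\Lambda[x,y]$ and generated by its signed maximal minors, and any lift of $M$ defines in the same way a flat lift of the subscheme. The surjection $I\to Q$ is a surjection $q:\Lambda[x,y]^{a+1}\to Q$ with $qM=0$. Lift it to $q':\Lambda'[x,y]^{a+1}\to Q'$, which is surjective by Nakayama's lemma. Since $Q'$ is flat over $\Lambda'$, the map $\ker q'\to\ker q$ is surjective. So $M$ has a lift $M'$ with $q'M'=0$, and this gives the required lift $I'\to Q'$.
\end{proof}

\begin{lemma}\label{lem:split}
At a point where the $p_i$ take distinct values with multiplicities $k_1,\dots,k_s$, the scheme $C_k$ is smoothly equivalent to a germ of $C_{k_1}\times\dots\times C_{k_s}$. Every germ of $C_j$ with $j\le k$ is smoothly equivalent to a germ of $C_k$.
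\end{lemma}

\begin{proof}
After a linear change of $X$ and $Y$, the coordinate $x$ separates the distinct $p_i$. Let $\mathfrak l\subset\mathfrak b$ consist of the matrices which are block diagonal for the resulting partition of $\{1,\dots,k\}$. Restrict to the open sets where $x_i\ne x_j$ for $i,j$ in different blocks. For $X\in\mathfrak l$, the map $\operatorname{ad}X$ is then invertible on the entries outside the blocks. So the conjugation map $U\times\mathfrak l\to\mathfrak b$ is smooth and surjective, and its base change to $C_k$ is $U\times\prod C_{k_i}\to C_k$. This proves the first claim. For the second, add distant diagonal entries.
\end{proof}

\begin{lemma}\label{lem:normal}
For $k\le16$, the scheme $C_k$ is an integral complete intersection. For $k\le7$ it is normal. For $3\le k\le7$, the locus $N_k=\{p_1=\dots=p_k\}$ has codimension at least two in $C_k$.
\end{lemma}

\begin{proof}
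Goddard and Goodwin proved that for $k\le16$ the underlying variety of $C_k$ is irreducible of dimension $k(k+3)/2$ \cite[Theorems 1.1 and 1.3]{GG}. So $C_k$ is a complete intersection. It is generically smooth by Lemma \ref{lem:split}, hence reduced.

The locus $N_k$ lies in a linear space of dimension $k(k-1)+2$, on which $f_{ij}=\sum_{i<l<j}(X_{il}Y_{lj}-Y_{il}X_{lj})$. For small $\epsilon>0$ and $i<j$, assign weights
\[
w(Y_{ij})=-(j-i)^2-\epsilon i,\qquad w(X_{ij})=w(Y_{ij})+\epsilon^2\bigl(10(j-i)-i\bigr).
\]
The term of largest weight is $X_{i,i+s}Y_{i+s,i+2s}$ in $f_{i,i+2s}$, and $Y_{i,i+2}X_{i+2,i+5}$ in $f_{i,i+5}$. For $k=3,\dots,7$ these monomials are pairwise coprime, and there are $1,2,4,7,11$ of them. In each case this gives $\dim N_k\le k(k+3)/2-2$.

Finally, $C_2$ is the product of $\Af^2$ with a three-dimensional ordinary double point. Lemma \ref{lem:split} and induction show that $C_k$ is smooth in codimension one for $k\le7$, hence normal.
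\end{proof}

\begin{cor}\label{cor:lci}
For $k\le16$, the scheme $H_{n,k}$ is an integral local complete intersection of dimension $2(n+k)$. It is normal for $k\le7$.
\end{cor}

\begin{proof}
The local assertions follow from Proposition \ref{prop:smooth}. That proposition also shows that the chains with distinct residual points are dense. Near such a chain, $H_{n,k}$ is a product of schemes of the form $S^{[m]}$ and $S^{[m,m+1]}$. So the reduced chains are dense, and they form an irreducible set of dimension $2(n+k)$.
\end{proof}

\section{Points on Conics and Cubics}\label{sec:forms}

In this section we prove that three explicit forms are logarithmic. For a list $\phi=(\phi_1,\dots,\phi_N)$ in $\CC[x,y]$, let $\Delta_\phi=\det(\phi_j(p_i))$, a function of $N$ points $p_i=(x_i,y_i)$. For an irreducible polynomial $f$, let $\omega_f$ be the residue of $dx\,dy/f$ on the curve $f=0$.

\begin{lemma}\label{lem:incidence}
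Suppose that the $\phi_j$ are linearly independent and that $f_a=\sum a_j\phi_j$ is irreducible for general $a$. The variety of tuples $([a],p_1,\dots,p_N)$ with $a$ general and all $f_a(p_i)=0$ maps birationally onto a divisor along which $dp/\Delta_\phi$ has a simple pole. In the chart $a_j=1$, the residue is
\[
\prod_{l\ne j}da_l\wedge\omega_{f_a}(p_1)\wedge\dots\wedge\omega_{f_a}(p_N).
\]
\end{lemma}

\begin{proof}
Say $j=N$. The only members of the span of $\phi$ vanishing on a general curve $f_a=0$ are the scalar multiples of $f_a$. So the minor $\mu=\det(\phi_l(p_i))_{i,l<N}$ is nonzero at a general point of our variety. Where $\mu\ne0$, the equations $f_a(p_i)=0$ for $i<N$ determine $a$, with Jacobian $\mu$, and then $f_a(p_N)=\Delta_\phi/\mu$. Thus $dp/\Delta_\phi$ is the residue of $da\,dp/\prod_if_a(p_i)$ along the first $N-1$ factors. The $N$ factors have independent differentials when the $p_i$ are smooth points of the curve, and taking the last residue proves the lemma.
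\end{proof}

\begin{lemma}\label{lem:braid}
Consider the forms
\[
\beta_1=\frac{(e_1-e_2)(e_3-e_4)\,de\,dz}{\prod_{i\le4,\,j\le5}\sqrt{z_j-e_i}},\qquad
\beta_2=\frac{(e_1-e_2)(e_1-e_3)(e_2-e_3)\,de\,dz}{\prod_{i\le3,\,j\le10}\sqrt{z_j-e_i}},
\]
where $de\,dz$ is the volume form on the space of the $e_i$ and $z_j$ modulo simultaneous translation. Both are logarithmic on any finite cover on which they are defined.
\end{lemma}

\begin{proof}
Blowing up the diagonals in order of increasing dimension gives a log resolution of the braid arrangement \cite{DP}. Consider the diagonal on which $a$ of the $e_i$ and $b$ of the $z_j$ coincide, where $a+b\ge2$. The corresponding divisor has log discrepancy $a+b-1+\nu-ab/2$, where $\nu$ is the number of factors of the numerator vanishing on the diagonal. This is positive for $a\le2$. For $\beta_1$ it is $3-b/2$ when $a=3$, and $5-b$ when $a=4$. For $\beta_2$ it is $5-b/2$ when $a=3$.

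So it is zero for the origin and positive otherwise. The first fact says that $\beta_i$ is invariant under scaling, so that $\beta_i=\dlog t\wedge\bar\beta_i$ with $\bar\beta_i^2$ a bicanonical form on projective space. The second says that $-\frac12\dv\bar\beta_i^2$ has coefficients less than one on a log resolution. We conclude by \eqref{eq:hurwitz}.
\end{proof}

Let $\Delta_6$ and $\Delta_7$ be the determinants of the lists
\[
(1,x,y,x^2,xy,y^2)\qquad\text{and}\qquad(1,x,y,x^2,xy,y^2,x^2y).
\]
They are alternating, invariant under translation, and of degrees $8$ and $11$.

\begin{prop}\label{prop:67}
On the spaces of six, respectively seven, points of $\Af^2$ modulo translation, the forms
\[
\frac{dp}{\Delta_6\cdot(y_1-y_2)(x_3-x_4)}\qquad\text{and}\qquad\frac{dp}{\Delta_7\cdot(y_1-y_2)}
\]
are logarithmic.
\end{prop}

\begin{proof}
Set $p_1=0$. In both cases the degree of the denominator equals the number of variables, so by Lemma \ref{lem:cone} it suffices to find one logarithmic iterated residue. Take residues along $y_2=0$ and then $x_2=0$. This replaces $\Delta_6y_2$ and $\Delta_7y_2$ by the determinants of $(y,x^2,xy,y^2)$ and $(y,x^2,xy,y^2,x^2y)$ at the remaining points. Next apply Lemma \ref{lem:incidence} with
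\[
f=a_0y+x^2+a_2xy+a_3y^2+a_4x^2y,
\]
where $a_4$ is omitted in the first case. Put $t=x/y$ and $\kappa(t)=t^2+a_2t+a_3$. Then $f=y(a_0+\kappa y+a_4t^2y^2)$, so
\[
\omega_f=\frac{dt}{\sqrt{\kappa(t)^2-4a_0a_4t^2}}.
\]

In the first case, $\omega_f=dt/\kappa$ and $x=-a_0t/\kappa$ on the conic. Hence
\[
x_3-x_4=\frac{a_0(t_3-t_4)(t_3t_4-a_3)}{\kappa(t_3)\kappa(t_4)},
\]
and the residue is
\[
\dlog a_0\wedge\frac{da_2\,da_3\,dt_3\,dt_4}{(t_3-t_4)(t_3t_4-a_3)}\wedge\frac{dt_5}{\kappa(t_5)}\wedge\frac{dt_6}{\kappa(t_6)}.
\]
Pass to the cover where $\kappa=(t-e_1)(t-e_2)$, and put $s_j=(t_j-e_1)/(t_j-e_2)$ for $j=5,6$. The form becomes
\[
\dlog a_0\wedge\dlog s_5\wedge\dlog s_6\wedge\frac{de_1\,de_2\,dt_3\,dt_4}{(e_1-e_2)(t_3-t_4)(t_3t_4-e_1e_2)}.
\]
The last factor has the iterated residue $de\,dt/(t^2-e^2)$, which is logarithmic. So that factor is logarithmic by Lemma \ref{lem:cone}.

In the second case, put $z=t+a_3/t$. Then $dt/t=dz/\sqrt{z^2-4a_3}$ and $\kappa/t=z+a_2$. Therefore
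\[
\omega_f=\frac{dz}{\sqrt{\prod_{i=1}^4(z-e_i)}},\qquad e_{1},e_2=\pm2\sqrt{a_3},\qquad e_{3},e_4=-a_2\pm2\sqrt{a_0a_4}.
\]
Moreover $da_0\,da_2\,da_3\,da_4=(e_1-e_2)(e_3-e_4)\,\dlog a_0\,de_1\,de_3\,de_4$. Five points remain, so on a finite cover the residue is $\dlog a_0\wedge\beta_1$, with translations normalized by $e_1+e_2=0$. It is logarithmic by Lemma \ref{lem:braid}.
\end{proof}

The next proposition rests on the known relation between ten points on a plane cubic and the cusp form of weight $12$; compare \cite{PR}. We prove what we need directly.

\begin{prop}\label{prop:hex}
Let $o_1,o_2,o_3\in\PP^2$ be noncollinear, and let $\phi$ be a basis of the seven-dimensional space of cubics through them, written in affine coordinates. Then $dp/\Delta_\phi$ is logarithmic on $(\Af^2)^7$.
\end{prop}

\begin{proof}
Passing to homogeneous coordinates for each point multiplies the form by seven $\dlog$ factors, and turns $\Delta_\phi$ into a polynomial of degree $21$ in $21$ variables. By Lemmas \ref{lem:cone} and \ref{lem:incidence}, it suffices to show that
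\[
\rho_7=d^7f\wedge\omega_f(p_1)\wedge\dots\wedge\omega_f(p_7)
\]
is logarithmic on the variety $P_7$ of smooth cubic forms $f$ vanishing at the $o_i$, with seven points on $f=0$. (Keeping the scale of $f$ adds one more $\dlog$ factor.)

Let $P_{10}$ be the variety of all smooth cubic forms with ten points on $f=0$. It carries the $SL_3$-invariant form $\rho_{10}=d^{10}f\wedge\bigwedge_i\omega_f(p_i)$, which is the residue of $d^{10}f\,dp/\prod f(p_i)$. The last three points give an equivariant rational map $P_{10}\dashrightarrow SL_3/T$, where $T$ is the torus fixing the $o_i$. Its fiber over the base point is $P_7$. The values $f(o_i)$ are three independent linear coordinates on the space of cubics. So dividing $\rho_{10}$ by the invariant volume form of $SL_3/T$ and restricting to this fiber gives $\rho_7$.

Let $w_g=y^2z-x^3-g_2xz^2-g_3z^3$. The substitution $\delta_t=\operatorname{diag}(1,t^{-1},t^2)$ has determinant $t$, and it replaces $(g_2,g_3)$ by $(t^4g_2,t^6g_3)$. It follows from Weierstrass normal form that the map $SL_3\times\Af^2\to\CC^{10}$ given by $(h,g)\mapsto w_g\circ h^{-1}$ is dominant. The pullback of $d^{10}f$ is $j(g)\,dh\,dg_2\,dg_3$, where $dh$ is the invariant volume form and $j$ is a nonzero polynomial. Now $\delta_t$ multiplies both $d^{10}f$ and $dg_2\,dg_3$ by $t^{10}$, and conjugation by $\delta_t$ preserves $dh$. So $j$ has weight zero and is constant.

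Let $K$ be the variety of smooth curves $w_g=0$ with ten points $q_1,\dots,q_{10}$, and let $\eta=dg_2\,dg_3\wedge\bigwedge_i(dx/y)(q_i)$. We have shown that the equivariant, generically finite map $SL_3\times K\to P_{10}$ pulls $\rho_{10}$ back to $dh\wedge\eta$. Choose a rational map $\gamma:K\dashrightarrow SL_3$ with $\gamma(q)o_i=q_{7+i}$. The change of variable $h'=h\gamma(q)$ preserves $dh\wedge\eta$, and turns the map to $SL_3/T$ into $h'\mapsto h'T$. Taking fibers, we get a generically finite cover $T\times K\dashrightarrow P_7$ on which $\rho_7$ is $\dlog t_1\wedge\dlog t_2\wedge\eta$. Finally, $\eta$ becomes $\beta_2$ once we adjoin the roots $e_i$ of $x^3+g_2x+g_3$. Lemma \ref{lem:braid} finishes the proof.
\end{proof}

\section{Singularities of the Local Model}\label{sec:comm}

Let $k\le 7$. The canonical sheaf of $C_k$ is generated by the residue $\Omega$ of $dX\,dY/\prod f_{ij}$. Let $x,y$ denote the diagonal matrices with entries $x_i,y_i$. Where the $x_i$ are distinct, $C_k$ has coordinates $(p,u)$ with $u\in U$ and $(X,Y)=(uxu^{-1},uyu^{-1})$. In these coordinates,
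\begin{equation}\label{eq:Omega}
\Omega=dp\wedge du,
\end{equation}
where $du$ is the invariant volume form. Indeed, both sides are $U$-invariant. At $u=1$, solving the equations for the $Y_{ij}$ with $i<j$ gives $\Omega=dX\,dy/\prod_{i<j}(x_i-x_j)$, while $dX=\prod_{i<j}(x_i-x_j)\,dx\,du$.

For $k\in\{5,6\}$, let $L$ be the following set of matrix entries, where $j\le k$:
\[
X_{1j}\ (j\ge4),\qquad Y_{1j},\,X_{2j}\ (j\ge5),\qquad Y_{2j}\ (j\ge6).
\]
Put $s=Y_{14}Y_{25}$ if $k=5$, and $s=Y_{36}$ if $k=6$. The following computation produces an extra point of the plane and connects $C_k$ with Section \ref{sec:forms}.

\begin{prop}\label{prop:residue}
There is a component $W$ of the zero locus of $L$ in $C_k$ such that, at a general point of $W$, the scheme $C_k$ is smooth, the members of $L$ have independent differentials, and $s\ne0$. It has a generically finite parametrization by
\[
(p,q,\tau)\in(\Af^2)^k\times\Af^2\times(\CC^*)^k/\CC^*,
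\]
in which the residue of $\Omega/(s\prod_{\lambda\in L}\lambda)$ along $W$ is
\[
\frac{dp\,dq}{\Delta_{k+1}(p_1,\dots,p_k,q)}\wedge\dlog\tau.
\]
Here $\dlog\tau$ is the invariant volume form on the torus.
\end{prop}

\begin{proof}
By \eqref{eq:Omega}, we may fix a general $p$ and compute the residue of $du/(s\prod\lambda)$, provided we do so exactly up to sign.

\emph{Step 1: passing to flags.} Regard $x$ and $y$ as elements of the algebra $\RR=\CC^k$. Let $g\in GL_k$ have rows $u_1,\dots,u_k\in\RR$, and put $F_i=\langle u_1,\dots,u_i\rangle$ and $(X,Y)=(gxg^{-1},gyg^{-1})$. Then $xu_i=\sum_jX_{ij}u_j$, and similarly for $y$. So $L$ vanishes exactly when
\begin{equation}\label{eq:hess}
xF_1\subset F_3,\qquad yF_1+xF_2\subset F_4,\qquad yF_2\subset F_5.
\end{equation}
The group $U$ is an open subset of the flag variety $B^-\backslash GL_k$, where $B^-$ is the lower triangular group. A representative $g$ identifies the tangent space to the flag variety with $\mathfrak{gl}_k/\mathfrak b^-$ through $\zeta\mapsto(1+\zeta)g$. This gives a volume element $\prod_{i<j}d\zeta_{ij}$, equal to $du$ when $g\in U$.

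Replacing $g$ by $bg$ with $b\in B^-$ multiplies this volume element by $\chi(b)=\prod_{i<j}b_{ii}/b_{jj}$. The span of $L$ is stable under $B^-$, and each factor of $s$ is an eigenvector modulo this span. Adding up weights shows that, on the locus \eqref{eq:hess}, the expression $s\bigwedge_{\lambda\in L}d\lambda$ is also multiplied by $\chi(b)$. Hence the residue may be computed with any representative $g$ of the flag.

\emph{Step 2: the parametrization.} For general $q=(q_1,q_2)$, replace $x,y$ by $x-q_1,y-q_2$. This does not change the off-diagonal entries of $X$ and $Y$. Take
\[
(u_1,\dots,u_5)=(x,y,x^2,xy,y^2),\qquad\text{and }u_6=1\text{ if }k=6.
\]
For every unit $\tau\in\RR$, the flag of the basis $(\tau u_i)$ satisfies \eqref{eq:hess}. It lies in the chart $U$ because $p$ is general. Multiplication by $\tau$ changes neither $(X,Y)$ nor the volume element, so we compute at $\tau=1$.

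A tangent vector to the flag variety is a tuple of classes $v_i=\sum_j\zeta_{ij}u_j\in\RR/F_i$. The variation of $(X,Y)$ is $([\zeta,X],[\zeta,Y])$. So the differential of $L$ sends $(v_i)$ to
\[
(xv_1-v_3,\ yv_1-v_4,\ xv_2-v_4,\ yv_2-v_5)\in\RR/F_3\oplus\RR/F_4\oplus\RR/F_4\oplus\RR/F_5.
\]
We can eliminate $v_3,v_4,v_5$ with Jacobian $\pm1$. The differentials of the parametrization and of the remaining equations then form a complex
\begin{equation}\label{eq:complex}
0\to\RR/\CC\oplus\CC^2\to\RR/F_1\oplus\RR/F_2\to\RR/F_4\to0,
\end{equation}
with maps $(\sigma,c_1,c_2)\mapsto(x\sigma-c_1,y\sigma-c_2)$ and $(v_1,v_2)\mapsto xv_2-yv_1$. Give $\RR$ the volume element of the basis $(u_i)$, give $\CC$ and the $F_i$ their monomial bases, and give the quotients the induced volume elements.

\emph{Step 3: the complex \eqref{eq:complex} is exact with determinant $\pm1$.} Since $q\ne p_i$ for all $i$, the Koszul complex $\RR\to\RR^2\to\RR$ of $(x,y)$ is exact. Its determinant is $\pm1$ in the standard basis. This does not change if we make the same change of basis in all four copies of $\RR$. The subcomplex
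\[
\langle1\rangle\to\langle1,x\rangle\oplus\langle1,x,y\rangle\to\langle x,y,x^2,xy\rangle
\]
is also exact with determinant $\pm1$. So the same holds for the quotient
\[
\RR/\CC\to\RR/(\CC+F_1)\oplus\RR/(\CC+F_2)\to\RR/F_4.
\]
The complex \eqref{eq:complex} is an extension of this quotient by $-\mathrm{id}:\CC^2\to\CC^2$, which proves the claim.

Exactness shows that the equations $L$ are transverse and that the parametrization is \'etale onto their zero locus. Write $d\sigma$ for the chosen volume element on $\RR/\CC$. Then the residue is $\pm\,d\sigma\,dq/s$, and $\dlog\tau=\pm\det(g)\,d\sigma$. It remains to compute $s\det g$. If $k=5$, then $Y_{14}=Y_{25}=1$ and $\det g=\pm\Delta_6(p,q)$. If $k=6$, then $Y_{36}$ is the coefficient of $u_6$ in $x^2y$, so
\[
s\det g=\det(x,y,x^2,xy,y^2,x^2y)=\pm\Delta_7(p,q).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pairs}
For distinct indices $a,b,c,d$, the following pairs are log canonical:
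\[
\bigl(C_6,\dv(y_a-y_b)\bigr),\quad
\bigl(C_5,\dv(y_a-y_b)+\dv(x_c-x_d)\bigr),
\]
\[
\bigl(C_3,\dv(y_1-y_2)+\dv(x_2-x_3)\bigr).
\]
\end{prop}

\begin{proof}
The scalar matrices split off a factor $\Af^2$ of $C_k$, which we discard. In the first two cases, let $\ell$ be the equation of the given divisor. By Propositions \ref{prop:residue} and \ref{prop:67}, and because $\Delta_{k+1}$ is alternating, the form $\Omega/(\ell s\prod\lambda)$ has a logarithmic iterated residue. Lemma \ref{lem:cone} shows that $(C_k,\dv(\ell s\prod\lambda))$ is log canonical. Hence so is $(C_k,\dv\ell)$.

For $k=3$, work in the ambient space $\Af^{10}$ and divide its volume form by
\[
G=f_{12}f_{13}f_{23}\,X_{13}Y_{13}(y_1-y_2)(x_2-x_3).
\]
Take successive residues along $X_{13}$, $Y_{13}$, $y_1-y_2$, $Y_{12}$, $Y_{23}$. The remaining denominator is $(x_1-x_2)X_{12}X_{23}(y_2-y_3)(x_2-x_3)$, the product of the remaining coordinates. By Lemma \ref{lem:cone}, the form with denominator $G$ is logarithmic. So is its residue $\Omega/\bigl(X_{13}Y_{13}(y_1-y_2)(x_2-x_3)\bigr)$ on $C_3$, and this gives the claim.
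\end{proof}

\begin{thm}\label{thm:positive}
The schemes $C_k$ and $H_{n,k}$ are klt for $k\le6$ and terminal for $k\le5$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:smooth} and Lemma \ref{lem:split}, it suffices to treat $C_6$ and $C_5$. Let $E$ be a divisor over $C_6$. If its center lies in some locus $p_a=p_b$, then Proposition \ref{prop:pairs} gives $A_{C_6}(E)\ge\ord_E(y_a-y_b)\ge1$. Otherwise the center meets the smooth locus. So $C_6$ is klt.

The scheme $C_2$ is terminal, being smoothly equivalent to a three-dimensional ordinary double point. A divisor over $C_3$ centered in $p_1=p_2=p_3$ has log discrepancy at least two by Proposition \ref{prop:pairs}. Away from that locus, $C_3$ is smoothly equivalent to germs of $C_2$. So $C_3$ is terminal.

In the same way, a divisor over $C_5$ has log discrepancy at least two if its center lies in a locus $\{p_a=p_b,\ p_c=p_d\}$ with four distinct indices. Away from these loci, at most one value of the $p_i$ is repeated, and at most three times. There $C_5$ is smoothly equivalent to germs of $C_3$. So $C_5$ is terminal.
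\end{proof}

\section{Classification of Singularities}\label{sec:class}

We now take $S=\Af^2$ and put $m=n+k$. We number the points of a reduced chain so that $\xi_j=\{p_1,\dots,p_j\}$. The function field of $H_{n,k}$, for $k\le 16$, is then the field of $\mathfrak S_n$-invariants in $\CC(p_1,\dots,p_m)$. Let $J_j$ be the ideal generated by all determinants $\Delta_\phi(p_1,\dots,p_j)$.

The scheme $H_{n,k}$ is proper over $S^{(n)}\times S^k$, and $\Af^{2m}$ is finite over it. So every divisorial valuation $v$ centered on $\Af^{2m}$ restricts to a multiple $e\cdot\ord_E$ for a divisor $E$ over $H_{n,k}$, and every such $E$ arises in this way.

\begin{prop}\label{prop:discrepancy}
Suppose that $k\le16$ and that $H_{n,k}$ is normal. Let $\phi$ and $\psi$ be lists of $n$ and $m$ polynomials. On the open set where they are bases of $\OO_{\xi_n}$ and $\OO_{\xi_m}$, the canonical sheaf is generated by $(\Delta_\phi/\Delta_\psi)\,dp$. Consequently,
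\begin{equation}\label{eq:disc}
e\,A_{H_{n,k}}(E)=A_{dp}(v)+v(J_n)-v(J_m).
\end{equation}
\end{prop}

\begin{proof}
The Hilbert--Chow morphism is crepant, so $dp$ generates the canonical sheaf of $S^{[n]}$. Consider the step from $H_{n,j}$ to $H_{n,j+1}=\PP(\II)$, and put $l=n+j$. Locally, let $M$ be the matrix of \eqref{eq:res}, with signed maximal minors $g_0,\dots,g_a$ generating $\II$. In the chart $t_0=1$ of $\PP(\mathcal F)$, the scheme $\PP(\II)$ is the complete intersection $tM=0$. The Jacobian of these equations with respect to $t_1,\dots,t_a$ is $\pm g_0$. By adjunction, a generator of the canonical sheaf of $H_{n,j+1}$ is obtained from one on $H_{n,j}$ by wedging with $dx_{l+1}\,dy_{l+1}/g_0(p_{l+1})$.

Up to a unit, $g_0$ can be replaced by any local section $g$ of $\II$ which generates $I_{\xi_l}/I_{\xi_{l+1}}$. Extend a local basis $\phi_1,\dots,\phi_l$ of $\OO_{\xi_l}$ to a basis of $\OO_{\xi_{l+1}}$ by a polynomial $\phi_{l+1}$, and take $g=\phi_{l+1}-\sum_{i\le l} c_i\phi_i\in\II$. Then $g(p_{l+1})=\Delta_{\phi_1,\dots,\phi_{l+1}}/\Delta_{\phi_1,\dots,\phi_l}$. These factors telescope, and a change of basis multiplies a determinant by a unit. This proves the first claim.

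Choose $\phi$ and $\psi$ to be bases at the center of $E$. Every other determinant of the same size is a regular multiple of $\Delta_\phi$ or $\Delta_\psi$ there. So $v(\Delta_\phi)=v(J_n)$ and $v(\Delta_\psi)=v(J_m)$, and \eqref{eq:disc} follows from \eqref{eq:hurwitz}.
\end{proof}

The next two proofs use the coordinates $x_1,y_1,s,c,u_i,w_i$, where $3\le i\le m$, defined by
\[
s=x_2-x_1,\qquad c=\frac{y_2-y_1}{s},\qquad x_i=x_1+su_i,\qquad y_i=y_1+csu_i+w_i.
\]
In these coordinates,
\begin{equation}\label{eq:dp}
dp=s^{m-1}\,dx_1\,dy_1\,dc\,ds\,du\,dw.
\end{equation}
The polynomials $x'=x-x_1$ and $y'=y-y_1-cx'$ take the values $(0,0)$, $(s,0)$, and $(su_i,w_i)$ at the points. If $v(c)\ge0$, this substitution is invertible over the valuation ring of $v$. In that case $v(J_m)$ is the least value of $v$ on a determinant of $m$ distinct monomials in $x',y'$.

\begin{prop}\label{prop:27}
The scheme $H_{2,7}$ is log canonical.
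\end{prop}

\begin{proof}
Let $v$ be a divisorial valuation centered on $\Af^{18}$. After exchanging $x$ and $y$ if necessary, we have $v(c)\ge0$, and so $v(J_2)=v(s)$. Let $\Delta$ be the determinant of the nine monomials in $x',y'$ of degree at most three other than $y'^3$. Their degrees in $x'$ add up to $10$. Thus $\Delta=s^{10}\Delta_\phi(u,w)$, where $\phi$ is a basis of the cubics through the noncollinear points $(0,0)$, $(1,0)$, and $[0:1:0]$. By \eqref{eq:dp},
\[
\frac{s\,dp}{\Delta}=x_1y_1c\cdot\dlog x_1\wedge\dlog y_1\wedge\dlog c\wedge\dlog s\wedge\frac{du\,dw}{\Delta_\phi(u,w)}.
\]
By Proposition \ref{prop:hex}, this is $x_1y_1c$ times a logarithmic form. Since $v(J_9)\le v(\Delta)$, the right side of \eqref{eq:disc} is at least $A_{s\,dp/\Delta}(v)\ge v(x_1y_1c)\ge0$.
\end{proof}

\begin{prop}\label{prop:negative}
The scheme $H_{1,6}$ is not terminal, $H_{1,7}$ is not klt, and $H_{1,8}$ and $H_{3,7}$ are not log canonical.
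\end{prop}

\begin{proof}
We may assume that the scheme in question is normal. For $n=1$, follow \cite{Sca} and let $v$ be the order of vanishing along $p_1=\dots=p_m$. Then $e=1$ and $A_{dp}(v)=2m-2$. Also $v(J_m)$ is at least the sum of the $m$ smallest degrees of monomials. For $m=7,8,9$ these sums are $11,14,17$, so \eqref{eq:disc} gives log discrepancies at most $1,0,-1$. The first of these divisors is exceptional: its center lies in the locus where all residual points coincide, which has codimension at least two by Lemma \ref{lem:normal} and Proposition \ref{prop:smooth}.

For $H_{3,7}$ we have $m=10$. Let $v$ be the monomial valuation with $v(s)=3$, $v(w_i)=4$, and value zero on the other coordinates. By \eqref{eq:dp},
\[
A_{dp}(v)=10\cdot3+8\cdot4=62.
\]
The determinant of $(1,x',y')$ at the first three points is $sw_3$, so $v(J_3)\le7$. The monomial $x'^ay'^b$ has valuation at least $3a+4b$ at each point. Hence
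\[
v(J_{10})\ge0+3+4+6+7+8+9+10+11+12=70.
\]
The right side of \eqref{eq:disc} is therefore at most $62+7-70=-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:comm}]
Suppose that $n_{i+1}-n_i\ge2$ for some $i$. By Lemma \ref{lem:add}, every germ of $S^{[1,3]}$ is smoothly equivalent to a germ of $S^{[n_1,\dots,n_r]}$. Since $S^{[1,3]}$ is not $\QQ$-Gorenstein \cite[Theorem 1.1]{Son}, the scheme $S^{[n_1,\dots,n_r]}$ is not log canonical.

The same lemma shows that each of our three properties passes from $H_{n,k}$ to $H_{n',k'}$ whenever $n'\le n$ and $k'\le k$. So Theorem \ref{thm:main} follows from Theorem \ref{thm:positive} and Propositions \ref{prop:27} and \ref{prop:negative}.

By Propositions \ref{prop:smooth} and \ref{prop:negative}, the scheme $C_6$ is not terminal and $C_7$ is not log canonical. Together with Lemma \ref{lem:split} and Theorem \ref{thm:positive}, this proves Theorem \ref{thm:comm}.
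\end{proof}

\section{Further Geometric Results}\label{sec:further}

We first return to arbitrary lengths.

\begin{proof}[Proof of Corollary \ref{cor:rat}]
Take $S=\Af^2$. Suppose that $k=n_r-n_1\le6$, and let $V$ be the normalization in question. Every chain can be refined to a consecutive one, so the forgetful map induces a proper, surjective, generically finite morphism $H_{n_1,k}\to V$. Let $H_{n_1,k}\to V'\to V$ be its Stein factorization. The open sets in Proposition \ref{prop:discrepancy} are pulled back from $V$. So $K_{V'}$ is Cartier and $H_{n_1,k}\to V'$ is crepant. Thus $V'$ is klt and has rational singularities. As $V'\to V$ is a finite surjection of normal varieties, $V$ has rational singularities \cite[Proposition 5.13]{KM}.

The scheme $H_{1,7}$ is normal and Gorenstein but not klt, so it has a nonrational singularity. If $r\ge8$, then Lemma \ref{lem:add} shows that this normal singularity occurs on $S^{[n_1,\dots,n_r]}$, up to smooth equivalence.
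\end{proof}

Now let $S$ be projective again.

\begin{thm}\label{thm:pic}
For $k\le16$, we have $\pic(H_{n,k})\cong\pic(S^{[n]}\times S^k)\oplus\ZZ^k$. The last summand is generated by the line bundles with fibers $I_{\xi_{n+j}}/I_{\xi_{n+j+1}}$, where $0\le j<k$.
\end{thm}

\begin{proof}
Fix $j<k$. Put $V=H_{n,j}\times S^{k-j}$ and $V'=H_{n,j+1}\times S^{k-j-1}$. Let $Z\subset V$ be the pullback of the universal subscheme of length $n+j$, using the first factor $S$. By Section \ref{ss:nested}, the map $\pi:V'\to V$ is the projectivization of the ideal of $Z$. It suffices to prove that $\pic(V')=\pic(V)\oplus\ZZ\cdot\OO(1)$.

By Corollary \ref{cor:lci}, the section of $\mathcal E^\vee(1)$ defining $V'$ in $\PP(\mathcal F)$ is regular. The terms $\bigwedge^i\mathcal E\otimes\OO(-i)$ of its Koszul complex have no direct images for $1\le i\le\operatorname{rank}\mathcal F-1$. Hence $R\pi_*\OO_{V'}=\OO_V$. By GAGA we may work analytically, and the exponential sequence gives $R^1\pi_*\OO_{V'}^*\cong R^2\pi_*\ZZ$.

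The fibers of $\pi$ are projective spaces, of positive dimension exactly over $Z$. So $c_1(\OO(1))$ identifies $R^2\pi_*\ZZ$ with the constant sheaf $\ZZ_Z$. The scheme $Z$ is connected, because it is finite and flat over the connected scheme $H_{n,j}\times S^{k-j-1}$ and has a fiber supported at one point. The Leray spectral sequence now gives an exact sequence
\[
0\to\pic(V)\to\pic(V')\to\ZZ,
\]
in which $\OO(1)$ maps to $1$. This proves the claim.
\end{proof}

If $h^1(S,\OO_S)=0$, then $\pic(S^{[n]}\times S^k)=\pic(S^{[n]})\oplus\pic(S)^k$, and $\pic(S^{[n]})=\pic(S)\oplus\ZZ$ for $n\ge2$ \cite{Fog73}. This completes the proof of Theorem \ref{thm:picintro}.

\end{document}
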